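\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{fact}[thm]{Fact}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[An elementary construction of taut foliations in Dehn fillings]{An elementary construction of taut foliations in Dehn fillings of co-orientation-reversing pseudo-Anosov mapping tori}
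\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R30, 57M50}
\keywords{Taut foliations, Dehn fillings, pseudo-Anosov maps, holonomy}

\begin{abstract}
Let $M$ be the mapping torus of a pseudo-Anosov homeomorphism of a compact oriented surface with boundary. Suppose that the monodromy preserves the orientation of the surface and reverses a co-orientation of its stable foliation. Using Li's theory of laminar branched surfaces, Zhao found an explicit interval of slopes on each boundary torus such that all Dehn fillings with slopes in these intervals carry co-orientable taut foliations. We give a short proof of the full theorem without branched surfaces or laminations. We define a foliation of $M$ by a formula, shear it along every second stable prong of the boundary, and close it up using the fact that any two increasing contracting homeomorphisms of the line are conjugate.
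\end{abstract}

\maketitle

\section{Introduction}

In this paper foliations of $3$-manifolds are topological and of codimension one, and a foliation is \emph{taut} if each leaf meets a closed transversal.

According to the L-space conjecture (\cite{BGW}, \cite{J}), a closed orientable irreducible $3$-manifold should carry a co-orientable taut foliation exactly when it is not an L-space, and exactly when its fundamental group is left-orderable. Dehn fillings of surface bundles are a natural testing ground, and one would like to see their foliations as concretely as possible.

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$ and $\partial\Sigma\neq\emptyset$. Let $\varphi$ be an orientation-preserving pseudo-Anosov homeomorphism of $\Sigma$, with stable and unstable foliations $\F^s,\F^u$, and put
\[
M=(\Sigma\times\R)\,/\,(x,t)\sim(\varphi(x),t-1).
\]
Translation in $t$ induces the \emph{suspension flow} on $M$. We attach three integers to each of the boundary tori $T_1,\dots,T_k$ of $M$. A fiber meets $T_i$ in $c_i$ circles, each of these circles contains $p_i$ singularities of $\F^s$, and $\varphi^{c_i}$ advances these singularities by $q_i$ steps, where $-\frac{p_i}{2}<q_i\leqslant\frac{p_i}{2}$. In the canonical coordinates on $T_i$ (Convention \ref{slope}), the pair $(p_i;q_i)$ is the \emph{degeneracy locus} and $\frac{p_i}{q_i}$ is the \emph{degeneracy slope}. We write $M(s_1,\dots,s_k)$ for the Dehn filling with slope $s_i\in\Q\cup\{\infty\}$ on $T_i$.

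We recall the earlier results for context; none of them is used below. When $\partial\Sigma$ is connected, Roberts (\cite{Ro1}, \cite{Ro2}) constructs co-orientable taut foliations for all rational slopes in $(-\infty,1)$, $(-1,+\infty)$ or $(-\infty,+\infty)$, according as $q_1$ is positive, negative or zero. For general $\Sigma$, Kalelkar and Roberts (\cite{KR}) do so for all rational multislopes close to $(0,\dots,0)$. If $\F^s$ has a co-orientation preserved by $\varphi$, then work of Gabai (\cite{Ga}) covers every multislope with $s_i\neq\frac{p_i}{q_i}$ for all $i$, as explained in \cite{Z1}.

\subsection{The main result}

The case where $\varphi$ reverses a co-orientation of $\F^s$ is the subject of Zhao's paper \cite{Z1}. Let
\[
J_i=(\R\cup\{\infty\})-\Bigl\{\frac{p_i}{x}\Bigm| q_i-c_i\leqslant x\leqslant q_i+c_i\Bigr\}.
\]
This is the open arc of $\R P^1$ with endpoints $\frac{p_i}{q_i\pm c_i}$ that avoids the degeneracy slope. Our purpose is to give a new proof of the main theorem of \cite{Z1}.

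\begin{thm}[Zhao]\label{main}
Suppose that $\F^s$ has a co-orientation which is reversed by $\varphi$, and let $s_i\in J_i\cap(\Q\cup\{\infty\})$ for $1\leqslant i\leqslant k$. Then $M(s_1,\dots,s_k)$ has a co-orientable taut foliation transverse to the cores of the filling solid tori.
\end{thm}

Here is the idea. The transverse measure of $\F^u$ gives an explicit foliation of $M$ in which one fiber is a leaf, and the other leaves approach this fiber at an exponential rate as one moves forward along $\F^s$. Half of the stable prongs at $\partial\Sigma$ point forward into the surface. We shear the foliation along each of them, which inserts a prescribed holonomy on $\partial M$. The effect of a shear shrinks along the prong, and what is left is absorbed by a single annulus with contracting holonomy. Since $\varphi$ takes forward prongs to backward prongs, a shear can extend almost twice around the base circle of $M$ without meeting itself or another shear. This gives exactly the room needed for the slopes in $J_i$.

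\subsection{Relation to earlier work}

The only proofs of Theorem \ref{main} known to us are the original one and its variant in \cite[Section 3]{Z2}. They build a branched surface, show that it is laminar, and find the slopes realized by its boundary train tracks. The foliation then comes from Li's existence theorem for laminations (\cite{Li1}, \cite{Li2}). Massoni and Zung (\cite{MZ}) have recently developed another general method for producing foliations with given boundary slopes, based on pairs of contact structures. Our proof needs no general existence theorem. Its outside inputs are the textbook properties of pseudo-Anosov maps in Fact \ref{pA} and the contraction mapping principle. It treats all the intervals $J_i$ by one computation. The foliation it gives on $M$ is transverse to the suspension flow, which in \cite{Z2} is arranged by modifying the branched surface.

Several ingredients are borrowed. The use of alternating signs on $\partial\Sigma$ that are exchanged by $\varphi$, together with arcs transverse to an invariant foliation, comes from \cite{Z1}. Building foliations of a bundle from an eigenform of the monodromy is familiar from the study of transversely affine foliations (\cite{Me}, \cite{N}). The shear is a version of Gabai's operation for changing boundary holonomy (\cite{Ga}). Disposing of unwanted holonomy by solving a conjugacy equation on an interval is an idea found in \cite{Ga} and \cite{Li1}, and curves with attracting holonomy are the source of flexibility in \cite{ET}. Lemma \ref{conjugacy} is the classical conjugacy between contractions, written for flows.

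\subsection{Organization}

Section \ref{prelim} fixes conventions and recalls what we need about pseudo-Anosov maps. Section \ref{proof} contains the proof. We define a model foliation in Subsection \ref{sub:model}, shear it in Subsection \ref{sub:shear}, and complete it to a foliation of $M$ in Subsection \ref{sub:extend}. The shears that produce a given multislope are chosen in Subsection \ref{sub:slopes}, and Theorem \ref{main} is deduced in Subsection \ref{sub:end}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}

\begin{defn}
Let $X$ be a curve or a surface and let $I$ be an open interval. A codimension one foliation of $X\times I$ is \emph{horizontal} if, near each point, its leaves are the level sets of a continuous function that is strictly increasing in the $I$-coordinate. A foliation of $M$ is \emph{horizontal} if its lift to $\Sigma\times\R$ is.
\end{defn}

Thus the leaves of a horizontal foliation are locally graphs. On $M$, such a foliation is topologically transverse to the suspension flow and is co-oriented by it. (Readers who prefer smooth leaves can isotope the final foliation using \cite{Ca}.)

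Suppose that two subsurfaces meet along boundary arcs or circles, and that horizontal foliations over them induce the same foliation over the common curves. Then their union is a horizontal foliation. Indeed, at a point over a common curve, normalize both local functions to equal the $I$-coordinate on the vertical line through that point. They then agree over the curve near the point, and so define one continuous function.

\subsection{Pseudo-Anosov maps and degeneracy loci}

As usual, each component of $\partial\Sigma$ is a cycle of leaves of both $\F^s$ and $\F^u$. The singularities of the two foliations alternate along it, and each sends one prong into $\Int(\Sigma)$. We use the following standard facts (see \cite[Expos\'e 9]{FLP} or \cite[Chapter 14]{FM}).

\begin{fact}\label{pA}
(a) A leaf of $\F^s$ or $\F^u$ that is not contained in $\partial\Sigma$ is dense in $\Sigma$, and does not join two singularities. In particular, the prongs of $\F^s$ at $\partial\Sigma$ continue to pairwise disjoint dense rays.

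(b) The periodic points of $\varphi$ are dense in $\Sigma$.
\end{fact}

\begin{convention}[Slopes]\label{slope}
Let $T$ be a boundary torus with integers $c,p,q$, and let $C$ be a component of $\partial\Sigma$ with $C\times\{0\}\subseteq T$. Give $C$ the boundary orientation. The universal cover of $T$ is $\widetilde C\times\R$. Let $v_j$ $(j\in\Z)$ be the lifts to $\widetilde C$ of the singularities of $\F^s$, in order, and let $w_j$ be the lifted singularity of $\F^u$ between $v_j$ and $v_{j+1}$. The \emph{longitude} $\lambda$ and the \emph{meridian} $\mu$ are the classes of the deck transformations satisfying
\begin{equation}\label{deck}
\lambda(w_j,t)=(w_{j+p},t),\qquad \mu(w_j,t)=(w_{j-q},t+c).
\end{equation}
The class $a\mu+b\lambda$ has \emph{slope} $\frac ab$. So the fibers have slope $0$ and the closed orbits on $T$ have slope $\frac pq$. These are the canonical coordinates of \cite{Ro2} and \cite{Z1}.
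\end{convention}

Putting $x=bp_i/a$ in the definition of $J_i$, and noting that $0\in J_i$, we obtain
\begin{equation}\label{interval}
\frac ab\in J_i\quad\Longleftrightarrow\quad |a|\,c_i<|bp_i-aq_i|.
\end{equation}

\subsection{Co-orientation-reversing pseudo-Anosov maps}

From now on $\varphi$ satisfies the hypothesis of Theorem \ref{main}. Since $\Sigma$ is oriented, a co-orientation of $\F^s$ orients the leaves of $\F^s$, and hence co-orients $\F^u$. This co-orientation is also reversed by $\varphi$.

Integrating the transverse measure of $\F^u$ with signs gives, on each disk in $\Sigma$, a continuous function $y$ that is well defined up to an additive constant. We call it a \emph{height function}. It is constant along leaves of $\F^u$, in particular along $\partial\Sigma$, and it is strictly monotone along transversals of $\F^u$. The map $\varphi$ scales the measure and reverses the co-orientation. Hence there is a constant $\kappa>0$ such that for every height function $y'$,
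\begin{equation}\label{eigen}
y'\circ\varphi=-\kappa y\quad\text{for some height function }y.
\end{equation}

Call a singularity of $\F^s$ on $\partial\Sigma$ \emph{positive} if height increases along its ray, and \emph{negative} otherwise. Let $V$ be the set of positive singularities.

\begin{fact}\label{signs}
By \eqref{eigen}, $\varphi$ exchanges the positive and the negative singularities. Moreover, the signs alternate along each boundary circle: two consecutive singularities of $\F^s$ are separated by one prong of $\F^u$, and the height measured from the circle changes sign across this prong. It follows that $p_i$ and $q_i+c_i$ are even.
\end{fact}

\section{Proof of the main theorem}\label{proof}

\subsection{Construction of the model foliation}\label{sub:model}

Let $U=\Sigma\times(-1,1)$. The projection $\pi\colon U\to M$ is a surjective local homeomorphism. It identifies $(x,t)$ with $(\varphi(x),t-1)$ for $0<t<1$, and makes no other identification. We use a second vertical coordinate on $U$, namely
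\[
z(t)=\begin{cases} t\,(1-t)^{-1/\kappa} & \text{if } 0\leqslant t<1,\\ t\,(1+t)^{-\kappa} & \text{if } -1<t\leqslant 0.\end{cases}
\]
This is an increasing $C^1$ diffeomorphism $(-1,1)\to\R$ with $z(0)=0$, and $z(t-1)=-z(t)^{-\kappa}$ for $0<t<1$.

\begin{construction}\label{model}
Let $K>0$ be a constant, to be fixed in \eqref{K}. Let $\G$ be the horizontal foliation of $U$ whose leaves are locally the level sets of $e^{Ky}z$, where $y$ is a height function. Adding a constant to $y$ does not change the family of level sets, so $\G$ is well defined. With $y,y'$ as in \eqref{eigen} and $0<t<1$,
\[
e^{Ky'(\varphi(x))}z(t-1)=-\bigl(e^{Ky(x)}z(t)\bigr)^{-\kappa}.
\]
Hence $\G$ descends to a horizontal foliation $\pi(\G)$ of $M$. It meets $\partial M$ in the circles $t=\text{constant}$.
\end{construction}

\subsection{Shearing along the positive prongs}\label{sub:shear}

We first choose an annulus and some bands in $\Sigma$.

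\begin{construction}\label{bands}
Take a short transversal of $\F^u$ in $\Int(\Sigma)$. A nonsingular leaf of $\F^u$ is dense, so it contains a segment that meets the transversal exactly in its two endpoints. Close up the segment along the transversal. As $\F^u$ is co-oriented, we can tilt the segment to obtain a simple closed curve transverse to $\F^u$. Thicken this curve to a closed annulus $A\subseteq\Int(\Sigma)$ whose boundary curves are transverse to $\F^u$. Being parallel, they have the same measure $\ell>0$. Put $\Sigma_0=\Sigma-\Int(A)$.

For $v\in V$, let $\sigma_v$ be the segment of the stable ray from $v$ to its first point in $A$. By Fact \ref{pA}, these segments exist and are disjoint properly embedded arcs in $\Sigma_0$. Each $\varphi(\sigma_v)$ lies in the ray of a negative singularity, so it misses all of these arcs. Thicken the $\sigma_v$ to disjoint closed bands $R_v\cong[0,1]\times\sigma_v$ in $\Sigma_0$, each with one end on $\partial\Sigma$ and the other on $\partial A$, and put $R=\bigcup_v R_v$. Let $y_v$ be the height function on $R_v$ with $y_v(v)=0$. It is nonnegative near $v$ and positive on $\sigma_v-\{v\}$. So if the bands are thin enough, then

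(a) $R\cap\varphi(R)=\emptyset$;

(b) the arc $R_v\cap\partial\Sigma$ contains no singularity of $\F^u$;

(c) $y_v\geqslant0$ on $R_v$, and $y_v\geqslant d$ on $R_v\cap A$, for some $d>0$ independent of $v$.

\noindent Let $r\colon R_v\to[0,1]$ be the coordinate across the band, chosen to increase along the orientation of $\partial\Sigma$.
\end{construction}

Suppose we are given, for each $v\in V$, a diffeomorphism $g_v$ of $(-1,1)$ that is the identity outside a compact set. These maps will be specified in Subsection \ref{sub:slopes}. Choose $\beta\in(0,1)$ so that they are all supported in $[-\beta,\beta]$, and put
\[
\varepsilon=\tfrac12(1-\beta),\qquad Q=z([-\beta,\beta]),\qquad f_v=z\circ g_v\circ z^{-1}.
\]
The $f_v$ are $C^1$ diffeomorphisms of $\R$ supported in the compact interval $Q$, so the maps $f_v^{\pm1}$ have a common Lipschitz constant $L\geqslant1$. None of these choices involves $K$. We now fix $K$ so large that
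\begin{equation}\label{K}
e^{-Kd}\,Q\subseteq z([-\varepsilon,\varepsilon])\qquad\text{and}\qquad L^{|V|}e^{-K\ell}<1.
\end{equation}

\begin{construction}\label{shear}
Over each band $R_v$, replace the leaves $z=e^{-Ky_v}\zeta$ of $\G$ by the graphs
\[
z=e^{-Ky_v}\bigl((1-r)\zeta+rf_v(\zeta)\bigr),\qquad \zeta\in\R.
\]
At each point of $R_v$, the right-hand side is an increasing homeomorphism of $\R$ as a function of $\zeta$. So these graphs form a horizontal foliation. Over the sides $r=0$ and $r=1$ of the band, they induce the same foliation as $\G$. Keeping $\G$ over the rest of $\Sigma_0$, we obtain a horizontal foliation $\HH$ of $\Sigma_0\times(-1,1)$.
\end{construction}

\begin{lm}\label{small}
\emph{(a)} $\HH$ agrees with $\G$ outside $R\times[-\beta,\beta]$.

\emph{(b)} Let $\gamma$ be a component of $\partial A$, oriented by increasing height. Over $\gamma$, the foliations $\HH$ and $\G$ agree where $|t|>\varepsilon$. In the coordinate $z$, the holonomy of $\HH$ around $\gamma$, based at a point outside $R$, is a homeomorphism of $\R$ with Lipschitz constant less than $1$.
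\end{lm}

\begin{proof}
Only the graphs with $\zeta\in Q$ have been changed, and they fill the set where $z\in e^{-Ky_v}Q$. Since $Q$ is an interval containing $0$, Construction \ref{bands} (c) and \eqref{K} give (a) and the first assertion of (b).

Along an arc of $\gamma$ between bands, on which the height increases by $\delta$, the holonomy is $z\mapsto e^{-K\delta}z$. Across an end of $R_v$, on which $y_v$ increases from $y_0$ to $y_1$, it is
\[
z\mapsto e^{-Ky_1}f_v^{\pm1}(e^{Ky_0}z),
\]
whose Lipschitz constant is at most $Le^{-K(y_1-y_0)}$. The total increase in height is $\ell$, and $\gamma$ contains at most $|V|$ ends of bands. So the composition has Lipschitz constant at most $L^{|V|}e^{-K\ell}<1$.
\end{proof}

\subsection{Extending the foliation to $M$}\label{sub:extend}

\begin{lm}\label{conjugacy}
For each component $\gamma$ of $\partial A$, there is a homeomorphism $h$ of $\gamma\times(-1,1)$ that preserves each vertical line, is the identity on $E=\{|t|>\varepsilon\}$, and takes the leaves of $\G$ to the leaves of $\HH$.
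\end{lm}

\begin{proof}
Use the coordinates $(y,z)\in(\R/\ell\Z)\times\R$. Let $G_\tau$ and $H_\tau$ be the flows along the leaves of $\G$ and $\HH$ that increase $y$ at unit speed. Since $G_\tau(y,z)=(y+\tau,e^{-K\tau}z)$, we have $G_{-\tau}(E)\subseteq E$ for $\tau\geqslant0$. The two foliations agree on $E$, so
\begin{equation}\label{agree}
H_{-\tau}=G_{-\tau}\quad\text{on }E\text{ for all }\tau\geqslant0.
\end{equation}
Both return maps are contracting homeomorphisms of $\R$. Such a map has a unique fixed point, and the backward iterates of every other point go to infinity. So each flow has a unique closed orbit, $O_G$ or $O_H$, which meets each vertical line once, and all its other orbits enter $E$ in negative time.

For $P\notin O_G$, choose $\tau\geqslant0$ with $G_{-\tau}(P)\in E$ and set
\[
h(P)=H_\tau G_{-\tau}(P).
\]
By \eqref{agree}, this is independent of $\tau$. Since $E$ is open, $h$ is continuous, and exchanging $G$ and $H$ gives a continuous inverse defined off $O_H$. The map $h$ takes orbits to orbits, is the identity on $E$, and preserves each vertical line and the order on it. In particular it takes the regions above and below $O_G$ onto the regions above and below $O_H$.

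Extend $h$ by sending $O_G$ vertically to $O_H$. It is then an increasing bijection, hence a homeomorphism, of each vertical line. For $|z|\leqslant\eta$, the point $h(y,z)$ lies between the points $h(y,\pm\eta)$. These depend continuously on $y$, and tend to $h(y,0)$ as $\eta\to0$. So $h$ is continuous along $O_G=\{z=0\}$ as well. Being a continuous bijection that is the identity outside a compact set, $h$ is a homeomorphism.
\end{proof}

\begin{prop}\label{holonomy}
There is a horizontal foliation $\F$ of $M$ with the following restriction to $\partial M$. The sets $D_v=\pi\bigl((R_v\cap\partial\Sigma)\times[-\beta,\beta]\bigr)$, $v\in V$, are disjoint embedded rectangles, and outside them the leaves are given by $t=\text{constant}$. In $D_v$, the leaf that enters at $(r,t)=(0,t_0)$ exits at $(r,t)=(1,g_v(t_0))$.
\end{prop}

\begin{proof}
Write the homeomorphisms of Lemma \ref{conjugacy} as $h(x,t)=(x,h_x(t))$ for $x\in\partial A$. Identify $A$ with $S^1\times[0,1]$ and put
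\[
h_{(\theta,\xi)}=(1-\xi)\,h_{(\theta,0)}+\xi\,h_{(\theta,1)}.
\]
This extends $h$ to a homeomorphism of $A\times(-1,1)$ that preserves vertical lines and is the identity for $|t|>\varepsilon$. Foliate $A\times(-1,1)$ by the image of $\G$ under $h$. This matches $\HH$ over $\partial A$, so it extends $\HH$ to a horizontal foliation of $U$. By Lemma \ref{small} (a), the extension agrees with $\G$ outside the compact set
\[
Z=\bigl(R\times[-\beta,\beta]\bigr)\cup\bigl(A\times[-\varepsilon,\varepsilon]\bigr).
\]

We claim that $\pi$ is injective on $Z$. Suppose that $(x,t)$ and $(\varphi(x),t-1)$ both lie in $Z$. Their $t$-coordinates differ by $1$, while $\beta+\varepsilon<1$ and $2\varepsilon<1$. So both points lie in $R\times[-\beta,\beta]$, which contradicts $R\cap\varphi(R)=\emptyset$.

A local homeomorphism that is injective on a compact set is injective on some open neighborhood of it. Let $W$ be such a neighborhood of $Z$. Define $\F$ to be $\pi(\HH|_W)$ on $\pi(W)$ and $\pi(\G)$ on $M-\pi(Z)$. These two open sets cover $M$, and the foliations agree on their intersection $\pi(W-Z)$. The description of $\F$ on $\partial M$ follows from Construction \ref{shear}, because $A\cap\partial\Sigma=\emptyset$ and $y_v=0$ on $R_v\cap\partial\Sigma$.
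\end{proof}

\subsection{Slopes realized on the boundary}\label{sub:slopes}

\begin{prop}\label{realize}
Let $T$ be a boundary torus with integers $c,p,q$, and let $a,b$ be coprime integers with $|a|c<|bp-aq|$. There is a compactly supported diffeomorphism $g$ of $(-1,1)$ with the following property. If $g_v=g$ for all $v\in V$ with $\pi(v,0)\in T$, then the foliation $\F$ of Proposition \ref{holonomy} restricts to a fibration of $T$ by circles of slope $\frac ab$.
\end{prop}

\begin{proof}
Put
\[
m=\frac{ac}{bp-aq},\qquad\text{so that }|m|<1.
\]
As $0<1+m<2$, there is an increasing diffeomorphism $\rho$ of $\R$ with
\[
\rho(t+2)=\rho(t)+2,\qquad \rho(t)=t\ \text{ near }0,\qquad \rho(t)=t+m\ \text{ near }1.
\]
Define a diffeomorphism $g$ of $\R$ by
\[
\rho(g(t))=\rho(t-1)+1+m.
\]
It commutes with translation by $2$ and is the identity near the odd integers. So it restricts to a compactly supported diffeomorphism of $(-1,1)$.

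Lift $\F|_T$ to $\widetilde C\times\R$, with the notation of Convention \ref{slope}. By Fact \ref{signs}, we may number the $v_j$ so that $v_j$ is positive exactly when $j$ is even. Then $\varphi^n(v_j)$ is positive exactly when $n\equiv j\pmod 2$. By Construction \ref{bands} (b), the lifts of the rectangles $D_v$ miss the lines $\{w_j\}\times\R$. So the strip $[w_{j-1},w_j]\times\R$ contains one lifted rectangle for each $n\equiv j\pmod2$, occupying the levels $n-\beta\leqslant t\leqslant n+\beta$, and no others. Since $\varphi$ preserves the orientation of $\partial\Sigma$ and $g$ commutes with translation by $2$, the leaf through $(w_{j-1},t)$ crosses the strip and arrives at $(w_j,\,j+g(t-j))$.

On each line $\{w_j\}\times\R$ introduce the coordinate
\[
u(w_j,t)=j+\rho(t-j).
\]
Crossing a strip adds $m$ to this coordinate, because
\[
u\bigl(w_j,\,j+g(t-j)\bigr)=j+\rho(t-j-1)+1+m=(j-1)+\rho(t-j+1)+m=u(w_{j-1},t)+m.
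\]
Thus every lifted leaf is a graph over $\widetilde C$, and the leaves are parametrized by the number $u-mj\in\R$.

Since $p$ and $q+c$ are even, the deck transformations \eqref{deck} take the form
\[
\lambda\colon(j,u)\mapsto(j+p,\,u),\qquad \mu\colon(j,u)\mapsto(j-q,\,u+c).
\]
So $a'\mu+b'\lambda$ translates the parameter $u-mj$ by $a'c-m(b'p-a'q)$. By the choice of $m$, this vanishes exactly when $(a',b')$ is a multiple of $(a,b)$. Hence the deck group acts on the line of leaves through an infinite cyclic group of translations, with kernel generated by $a\mu+b\lambda$. It follows that $\F|_T$ is a fibration by circles of slope $\frac ab$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{sub:end}

By \eqref{interval}, Proposition \ref{realize} applies to the slope $s_i$ on each torus $T_i$. It specifies $g_v$ for every $v\in V$, and Proposition \ref{holonomy} then gives a horizontal foliation $\F$ of $M$ that fibers each $T_i$ by circles of slope $s_i$. Cap off these circles with the meridian disks of the filling solid tori. The result is a foliation $\widehat{\F}$ of $M(s_1,\dots,s_k)$ transverse to the cores. The suspension flow co-orients $\F$, and this co-orientation extends over the disks.

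Every leaf of $\widehat{\F}$ contains a leaf of $\F$, and therefore contains the image in $M$ of a graph over a nonempty open subset of $\Int(\Sigma)$. By Fact \ref{pA} (b), this subset contains a periodic point of $\varphi$. The corresponding closed orbit of the suspension flow is a closed transversal that meets the leaf. Hence $\widehat{\F}$ is taut. \qed

\end{document}
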